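\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[width=160mm,height=240mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{cproof}[1][Proof]
{\noindent{\bf #1.}\ }
{\hfill\rule{7pt}{7pt}\par\bigskip}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\eps}{\varepsilon}

\title{On making graphs crossing-critical by multiplying edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beaudou, Hern\'andez-V\'elez, and Salazar asked which graphs can be made crossing-critical by multiplying their edges. They proved that this is possible for certain graphs obtained by adding one edge to a cubic planar graph. We show that it is possible for every 2-connected graph containing a subdivision of $K_5$, and hence for every 5-connected nonplanar graph. The number 5 cannot be lowered to 3.
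\end{abstract}

\section{Introduction and graphs with weighted edges}\label{sec:intro}

The {\em crossing number\/} $\crn(M)$ of a multigraph $M$ is the minimum number of crossings in a drawing of $M$ in the plane. We say $M$ is {\em crossing-critical\/} if $\crn(M-e)<\crn(M)$ for every edge $e$, and {\em $k$-crossing-critical\/} if $\crn(M-e)<k\le\crn(M)$ for every edge $e$. In this article a {\em graph\/} is finite and simple. A {\em multiplication\/} of a graph is obtained by replacing each edge with one or more parallel copies.

Multiple edges are an important tool in the study of crossing numbers; they are used, for example, in the constructions of DeVos, Mohar, and \v S\'amal \cite{dms} and of Dvo\v r\'ak and Mohar \cite{dm}. This led Beaudou, Hern\'andez-V\'elez, and Salazar \cite{bhs} to ask how far criticality depends on the structure of a graph and how far it can be induced by multiplying edges. Their work leaves open whether high connectivity is the only structure needed. We state this as a conjecture.

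\begin{conjecture}\label{co:bhs}
There is an integer $c$ such that every $c$-connected nonplanar graph has a crossing-critical multiplication.
\end{conjecture}

It is proved in \cite{bhs} that a nonplanar graph has a crossing-critical multiplication if it is obtained by adding one edge to a 3-connected cubic planar graph and satisfies a further connectivity condition. We know of no later result on Conjecture \ref{co:bhs}. The related question of when a single edge can be critical was studied by \v Sir\'a\v n \cite{siran} and, recently, by Czabarka and Helm \cite{ch}.

We prove the conjecture with $c=5$. Our main theorem needs much less than high connectivity, and its statement uses the following standard terms. Let $H$ be a subgraph of $G$. An {\em $H$-bridge\/} is either an edge not in $H$ with both ends in $H$, or a component of $G-V(H)$ together with the edges joining it to $H$ and their ends. The vertices of the bridge that lie in $H$ are its {\em attachments\/}. The branch vertices of a subdivision of $K_{3,3}$ fall into two {\em classes\/} of three.

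\begin{theorem}\label{th:main}
Let $G$ be a 2-connected graph containing a subgraph $S$ such that either:
\begin{enumerate}
\item $S$ is a subdivision of $K_5$; or
\item $S$ is a subdivision of $K_{3,3}$, and no $S$-bridge has all its attachments in one class of branch vertices.
\end{enumerate}
Then, for every sufficiently large $k$, some multiplication of $G$ is $k$-crossing-critical.
\end{theorem}

He, Wang, and Yu \cite{hwy} proved the Kelmans--Seymour conjecture that every 5-connected nonplanar graph contains a subdivision of $K_5$. Mader \cite{mader} proved that every graph with $n\ge3$ vertices and at least $3n-5$ edges contains one. These theorems give the first two items below. The last item contains the theorem of \cite{bhs}.

\begin{corollary}\label{cor:classes}
A 2-connected nonplanar graph $G$ has a crossing-critical multiplication if any one of the following holds:
\begin{enumerate}
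\item\label{it:five} $G$ is 5-connected;
\item\label{it:dense} $|E(G)|\ge 3|V(G)|-5$;
\item\label{it:cubic} $G$ has maximum degree 3;
\item\label{it:near} for some edge $uv$, the graph $G-uv$ is planar and has maximum degree at most 3.
\end{enumerate}
\end{corollary}

\begin{cproof}
For (\ref{it:five}) and (\ref{it:dense}) there is a subdivision of $K_5$. For (\ref{it:cubic}) and (\ref{it:near}), at most two vertices have degree greater than 3, so Kuratowski's theorem gives a subdivision $S$ of $K_{3,3}$. Every $S$-bridge has at least two attachments, and a branch vertex that is an attachment has degree at least 4 in $G$. This settles (\ref{it:cubic}). In (\ref{it:near}), only $u$ and $v$ can have degree 4. Since $G-uv$ is planar, $uv$ is an edge of $S$, so $u$ and $v$ are not branch vertices in the same class.
\end{cproof}

It is convenient to replace multiplicities by positive real {\em weights\/} $w(e)$. The {\em cost\/} of a drawing is the sum of $w(e)w(f)$ over its crossings, where $e$ and $f$ are the two edges at the crossing. The least cost of a drawing of $G$ is $\crn(G,w)$. For a set $X$ of edges, $w(X)$ is its total weight.

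Suppose the weights are integers, and let $M$ be the corresponding multiplication. The familiar identity
\begin{equation}\label{eq:multi}
\crn(M)=\crn(G,w)
\end{equation}
comes from duplication and counting. Drawing the copies of each edge side by side shows $\crn(M)\le\crn(G,w)$. In the other direction, take a drawing of $M$ and keep one copy of each edge, chosen uniformly at random. A crossing between copies of distinct edges $e$ and $f$ survives with probability $1/(w(e)w(f))$, so the expected cost is at most the number of crossings.

A drawing is {\em good\/} if no edge crosses itself, adjacent edges do not cross, no two edges cross twice, and no three edges cross at one point. As is well known, $\crn(M)$ is attained by a good drawing. The preceding argument then shows that $\crn(G,w)$ is attained by a good drawing when the weights are integers. By scaling and continuity, the same holds for all positive weights. We call a good drawing of cost $\crn(G,w)$ {\em optimal\/}. There are only finitely many possibilities for the set of crossing pairs in a good drawing, so $\crn(G,w)$ is the minimum of finitely many quadratic forms in $w$.

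An edge $e$ is {\em essential\/} for $w$ if $\crn(G-e,w)<\crn(G,w)$. Here the whole of $e$ is deleted, not just one copy. This weaker form of criticality is all we need.

\begin{lemma}\label{lm:essential}
If there are positive weights for which every edge of $G$ is essential, then, for every sufficiently large $k$, some multiplication of $G$ is $k$-crossing-critical.
\end{lemma}

\begin{cproof}
The hypothesis consists of finitely many strict inequalities between continuous functions of $w$. We may therefore take the weights to be rational and, after scaling, integers. Let $A=\max_e\crn(G-e,w)$ and $B=\crn(G,w)$, so $A<B$. For large $k$, the integer $s=\lceil\sqrt{k/B}\,\rceil$ satisfies $s^2A<k\le s^2B$.

By (\ref{eq:multi}), the multiplication with multiplicities $sw$ has crossing number at least $k$. Delete edges from it for as long as the crossing number remains at least $k$. The result is $k$-crossing-critical. It retains a copy of every edge of $G$, as otherwise its crossing number would be at most $s^2A$.
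\end{cproof}

Lemma \ref{lm:essential} reduces Theorem \ref{th:main} to finding suitable weights. We shall enlarge $S$ to a heavy subgraph, and then add the rest of $G$ in planar pieces, each much lighter than the one before. A piece is essential when some optimal drawing keeps its two ends apart. Different pieces need different drawings, so the last step is to adjust the heavy weights until enough drawings are optimal at the same time.

\section{Planar networks}\label{sec:networks}

In this section, we describe the pieces from which $G$ is built.

Let $a$ and $b$ be distinct vertices of a graph $N$, and let $N+ab$ be obtained by adding a new edge between them. We call $N$ an {\em $ab$-network\/} if $N+ab$ is planar and 2-connected; a pair of parallel edges counts as 2-connected. The vertices $a$ and $b$ are the {\em ends\/} of $N$, and its other vertices are {\em interior\/}. Every path from $a$ to $b$ is an $ab$-network. If $N$ is an $ab$-network, then $N-a$ is connected.

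Lempel, Even, and Cederbaum \cite{lec} proved that, for any edge $ab$ of a 2-connected graph, the vertices can be listed as $a=v_1,v_2,\dots,v_n=b$ so that every vertex other than $a$ and $b$ has both an earlier and a later neighbour. For each network $N$, we fix such a list for $N+ab$.

A {\em strand\/} of $N$ is a path from $a$ to $b$ whose vertices occur in the order of the list. A {\em cut\/} of $N$ is the set of edges joining $\{v_1,\dots,v_j\}$ to $\{v_{j+1},\dots,v_n\}$, for some $j$ with $1\le j<n$. The following are immediate:
\begin{enumerate}
\item every vertex and every edge lies in a strand;
\item every edge lies in a cut, and the edges incident with $a$ form a cut; and
\item every strand has exactly one edge in every cut.
\end{enumerate}
Let $\varphi(e)$ be the proportion of strands that contain the edge $e$. Then $\varphi(e)>0$, and
\begin{equation}\label{eq:cut}
\varphi(C)=1\quad\mbox{for every cut $C$.}
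\end{equation}
The idea of arranging for every edge to lie in a minimum cut that has to be crossed is not new; see \cite{bhs,hlineny}. It rests on the next observation.

\begin{lemma}\label{lm:strip}
Let $C$ be a cut of an $ab$-network $N$, and let $\gamma$ be an arc from $a$ to $b$. Then $N$ can be drawn without crossings in an arbitrarily thin disc about $\gamma$ so that, except very near $a$ and $b$, the drawing consists of the edges of $C$ running parallel to $\gamma$.
\end{lemma}

\begin{cproof}
Both sides of $C$ induce connected subgraphs. Therefore, in a plane drawing of $N+ab$, some simple closed curve crosses $ab$ and each edge of $C$ once, and meets nothing else. Deleting the new edge leaves a drawing of $N$ in a disc with $a$ and $b$ on its boundary. An arc across this disc separates $a$ from $b$ and meets $N$ in one point of each edge of $C$. Map the disc to a thin disc about $\gamma$ with tips $a$ and $b$, stretching a neighbourhood of the separating arc over all but the two extremities.
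\end{cproof}

We refer to this as drawing $N$ {\em along $\gamma$ with cut $C$\/}. An edge that crosses $\gamma$ then crosses precisely the edges of $C$.

Two vertices are {\em cofacial\/} in a drawing if they are joined by an arc that meets the drawing only at its ends. We shall twice enlarge a network in the following way.

\begin{lemma}\label{lm:enlarge}
Let $N$ be an $ab$-network, and let $R$ be a path that has distinct ends $x,y$ in $N$ and is otherwise disjoint from $N$. Suppose $N$ is drawn without crossings, an arc $\rho$ joins $x$ to $y$ and otherwise avoids $N$, and a curve joins $a$ to $b$ and otherwise avoids $N\cup\rho$. Then $N\cup R$ is an $ab$-network.
\end{lemma}

\begin{cproof}
Draw $R$ on $\rho$, and draw $ab$ on an arc contained in the curve. This shows that $(N\cup R)+ab$ is planar. It is 2-connected because it is obtained from $N+ab$ by adding an ear.
\end{cproof}

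\section{Building the graph from a Kuratowski subgraph}\label{sec:building}

In this section, we partition the edges of $G$ into networks. No weights are involved yet. From now on, $G$ and $S$ are as in Theorem \ref{th:main}. We let $K$ be the graph $K_5$ or $K_{3,3}$ that is subdivided by $S$, and we identify its vertices with the branch vertices. Since $G$ is 2-connected, every bridge we consider has at least two attachments.

\subsection{The heavy subgraph}

For each edge $ab$ of $K$, choose an $ab$-network $N_{ab}$ in $G$ that contains the corresponding path of $S$, in such a way that two of these networks meet only in a common end. The paths of $S$ are one such choice. Make the choice so that
$$H_0=\bigcup_{ab\in E(K)}N_{ab}$$
has as many edges as possible. The edges of $H_0$ are called {\em heavy\/}.

A {\em selection\/} is the union of one strand from each $N_{ab}$, so it is a subdivision of $K$. In any drawing of $H_0$, every selection has a crossing between two different strands. Otherwise, shortcutting the self-crossings of the strands would give a plane drawing of $K$.

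A drawing of $H_0$ is {\em standard\/} if no network $N_{ab}$ crosses itself and every selection has exactly one crossing. A heavy edge is {\em active\/} in a drawing if it is crossed by a heavy edge.

In a standard drawing, two edges that cross lie in networks with no common end. Indeed, some selection contains both edges. If its only crossing were between strands with a common end, then exchanging their initial segments would give a plane drawing of $K$.

\subsection{Adding the light networks}

We construct subgraphs $H_0\subset H_1\subset\dots\subset H_r=G$. Each $H_i$ with $i\ge1$ will be $H_{i-1}\cup N_i$, where $N_i$ is an $a_ib_i$-network that shares with $H_{i-1}$ the vertices $a_i$ and $b_i$ and nothing else. The two ends of $N_i$ play different roles.

A drawing of $H_j$ is {\em orderly\/} if it is standard on $H_0$ and, for $1\le i\le j$:
\begin{enumerate}
\item $N_i$ does not cross itself; and
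\item no edge of $N_i-a_i$ crosses an edge of $H_{i-1}$.
\end{enumerate}
A heavy edge $h$ {\em separates\/} vertices $x$ and $y$ in $H_j$ if there is no orderly drawing of $H_j$ in which $h$ is active and $x$ and $y$ are cofacial. If $h$ separates $x$ and $y$ in $H_j$, then it also separates them in $H_{j+1}$.

An attachment $x$ of an $H_j$-bridge $B$ is an {\em anchor\/} of $B$ if, for every other attachment $y$ of $B$, some heavy edge separates $x$ and $y$ in $H_j$. The heavy edge may depend on $y$. The following lemma is the only place where the two conditions on $S$ are used.

\begin{lemma}\label{lm:anchor}
Every $H_0$-bridge has an anchor.
\end{lemma}

\begin{cproof}
Let $B$ be an $H_0$-bridge, and suppose first that all its attachments are branch vertices. Then $B$ is also an $S$-bridge. Either $K=K_5$, or $B$ has attachments in both classes. In both cases, two attachments $a$ and $b$ are adjacent in $K$. A path from $a$ to $b$ through $B$ can be added to $N_{ab}$, contrary to the choice of $H_0$.

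Thus $B$ has an attachment $x$ that is interior to some $N_{ab}$. We show that $x$ is an anchor. Let $y$ be another attachment.

\medskip
\noindent{\em Case 1: $y$ is in $N_{ab}$.} Let $h$ be any edge of a network $N_{bc}$ with $c\ne a$. Consider a standard drawing in which $h$ is crossed by a heavy edge $h'$. The network containing $h'$ does not have $b$ as an end, so it is not $N_{ab}$.

Fix a selection containing $h$ and $h'$. We may replace its strand in $N_{ab}$ by any other, and the only crossing is still that of $h$ with $h'$. Hence no edge of $N_{ab}$ crosses the remaining strands of the selection. These strands contain a path from $a$ to $b$. If $x$ and $y$ were cofacial, then Lemma \ref{lm:enlarge} would allow us to add to $N_{ab}$ a path from $x$ to $y$ through $B$. This contradicts the choice of $H_0$, so $h$ separates $x$ and $y$.

\medskip
\noindent{\em Case 2: $y$ is not in $N_{ab}$.} There is a branch vertex $c\notin\{a,b\}$ such that either $y=c$ or $y$ is interior to a network with end $c$. Interchanging the names $a$ and $b$ if necessary, we may assume $bc\in E(K)$. Let $Q$ be a strand of $N_{bc}$, chosen to contain $y$ if $y$ is in $N_{bc}$. Let $h$ be the edge of $Q$ incident with $b$.

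Consider a standard drawing in which $h$ is crossed by a heavy edge $h'$. The network containing $h'$ has neither $b$ nor $c$ as an end, so it contains neither $x$ nor $y$. Consequently, there is a selection $T$ containing $Q$, $h'$, $x$, and $y$. The drawing of $T-h$ has no crossings. If $x$ and $y$ were cofacial, then $T-h+xy$ would be planar.

In $T-h+xy$, contract the part of the strand between $y$ and $c$; this part is trivial if $y=c$, and it never contains $h$. Now $x$ is adjacent to $c$. If $K=K_5$, with remaining vertices $p$ and $q$, then we have a subdivision of $K_{3,3}$ with classes $\{a,b,c\}$ and $\{x,p,q\}$. If $K=K_{3,3}$, then we have a subdivision of $K_{3,3}$ in which $x$ replaces $b$: it is joined to $a$ along its strand, to $c$ by the new edge, and to the third vertex of their class through $b$. In both cases $T-h+xy$ is nonplanar, so $h$ separates $x$ and $y$.
\end{cproof}

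The definition of an orderly drawing keeps all the interior vertices of $N_i$ next to $b_i$. They therefore inherit the separations of $b_i$, and this allows the construction to continue until it exhausts $G$.

\begin{theorem}\label{th:sequence}
The subgraphs $H_0\subset H_1\subset\dots\subset H_r=G$ can be chosen so that, for $1\le i\le r$, some heavy edge separates $a_i$ and $b_i$ in $H_{i-1}$.
\end{theorem}

\begin{cproof}
We maintain the property that every bridge of the current subgraph has an anchor. Lemma \ref{lm:anchor} starts the induction.

Suppose $H_{i-1}\ne G$. Let $B$ be an $H_{i-1}$-bridge, let $b_i$ be an anchor of $B$, and let $a_i$ be any other attachment. Then some heavy edge separates $a_i$ and $b_i$ in $H_{i-1}$. Among the $a_ib_i$-networks in $B$ that meet $H_{i-1}$ only in $a_i$ and $b_i$, let $N_i$ have as many edges as possible. There is at least one such network, namely a path. Set $H_i=H_{i-1}\cup N_i$.

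The $H_{i-1}$-bridges other than $B$ are $H_i$-bridges, and they keep their anchors. Let $B'$ be any other $H_i$-bridge, so $B'\subset B$. Then $B$ is not a single edge. The graph $B-V(H_{i-1})$ is connected, contains a vertex of $N_i$, and contains an end of every edge of $B$. It follows that $B'$ has an attachment $x$ that is interior to $N_i$. We show that $x$ is an anchor of $B'$. Let $y$ be another attachment of $B'$.

Suppose $y$ is not in $N_i$. Then $y$ is an attachment of $B$, so some heavy edge $h$ separates $b_i$ and $y$ in $H_{i-1}$. In an orderly drawing of $H_i$, the connected graph $N_i-a_i$ contains a path from $b_i$ to $x$ that does not cross $H_{i-1}$. If $x$ and $y$ are cofacial in this drawing, then $b_i$ and $y$ are cofacial in its restriction to $H_{i-1}$. Hence $h$ separates $x$ and $y$ in $H_i$.

Finally, suppose $y$ is in $N_i$. We claim that $x$ and $y$ are not cofacial in any orderly drawing of $H_i$, so that every heavy edge separates them. Otherwise, let $\rho$ be an arc joining them and meeting the drawing only at its ends. Since $H_{i-1}$ is connected, it contains a path from $b_i$ to $a_i$. This path can cross $N_i$ only in edges incident with $a_i$. Follow it from $b_i$ and, just before the first such crossing (if there is one), turn and run beside the edge of $N_i$ to $a_i$. The resulting curve avoids $N_i\cup\rho$ except at its ends. By Lemma \ref{lm:enlarge}, a path from $x$ to $y$ through $B'$ can be added to $N_i$, contrary to its choice.

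Each step adds at least one edge, so the process ends with $H_r=G$.
\end{cproof}

\section{Choosing the weights}\label{sec:weights}

In this section, we find weights for which every edge of $G$ is essential. Fix a sequence as in Theorem \ref{th:sequence}, and let $m=|E(G)|$. Every edge $e$ of $G$ lies in exactly one of the networks $N_{ab}$ and $N_i$, so $\varphi(e)$ is defined.

Choose $\theta>0$ so that $\varphi(e)\ge2\theta$ for every edge $e$ and there are at most $1/\theta$ selections. In particular, $\theta\le1/2$. Set
$$\eta=\frac{\theta^2}{4},\qquad \eps_0=1,\qquad \eps_{i+1}=\frac{\theta^3\eps_i^2}{5m^3}\,.$$
For $i\ge1$, an edge $e$ of $N_i$ receives the weight
$$w(e)=\begin{cases}(1-\theta)\,\eps_i\,\varphi(e)&\mbox{if $e$ is incident with $a_i$,}\\ \eps_i\,\varphi(e)&\mbox{otherwise.}\end{cases}$$
The weights of the heavy edges are left free for the moment. We say $w$ is {\em admissible\/} if
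$$(1-\eta)\,\varphi(h)\le w(h)\le\varphi(h)$$
for every heavy edge $h$. For admissible $w$ and $0\le i\le r$, the edges of $H_i$ have weight at least $\theta\eps_i$, and the edges outside $H_i$ have weight at most $\eps_{i+1}$. All weights are at most 1.

\subsection{Optimal drawings are orderly}

We begin with two upper bounds, both valid for every admissible $w$.

The crossings of a good drawing with at most $m$ edges cut those edges into at most $m^2$ segments. Any two vertices can be joined by an arc that crosses each segment at most once. Thus, restoring an edge $e$ to a subgraph of $G$ raises the least cost by at most $m^2w(e)$. Restoring the edges outside $H_i$ one at a time, we obtain, for $0\le i\le r$ and $X\subseteq E(H_i)$,
\begin{equation}\label{eq:light}
\crn(G-X,w)\le\crn(H_i-X,w)+m^3\eps_{i+1}=\crn(H_i-X,w)+\frac{\theta^3\eps_i^2}{5}\,.
\end{equation}

Next, let $h$ be a heavy edge, lying in $N_{ab}$. There is a drawing of $K$ with just one crossing, and by symmetry we may assume that $ab$ is crossed. Draw each network of $H_0$ along its edge of $K$, using for $N_{ab}$ a cut that contains $h$. The cost is the product of the weights of two cuts. By (\ref{eq:cut}), it is at most $1-(\varphi(h)-w(h))$. Together with (\ref{eq:light}), this gives
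\begin{equation}\label{eq:heavy}
\crn(G,w)\le 1-\bigl(\varphi(h)-w(h)\bigr)+\frac{\theta^3}{5}\,.
\end{equation}

For lower bounds we average over strands. With the weights $\varphi$, the crossings between different networks of $H_0$ have total cost equal to the average, over all selections, of the number of crossings between different strands. Hence
\begin{equation}\label{eq:one}
\crn(H_0,\varphi)\ge1.
\end{equation}

Now let $D$ be a good drawing of $G$, and let $1\le i\le r$. Let $c_i$ be the cost of the restriction of $D$ to $H_{i-1}$. In this restriction, consider the arcs from $a_i$ to $b_i$ that avoid the crossing points and the other vertices. Let $d_i$ be the least total weight of edges crossed by such an arc, counted with multiplicity, and let $\gamma_i$ be an arc attaining it.

For an edge $e$ of $N_i$, let $\lambda(e)$ be the total weight of the edges of $H_{i-1}$ that cross $e$. Every strand of $N_i$ contains an arc from $a_i$ to $b_i$, so averaging over the strands gives $\sum_e\varphi(e)\lambda(e)\ge d_i$. The crossings between $N_i$ and $H_{i-1}$ cost $\sum_e w(e)\lambda(e)$. It follows that the cost of $D$ is at least
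\begin{equation}\label{eq:lower}
c_i+(1-\theta)\,\eps_i\,d_i+\theta\eps_i\!\!\sum_{e\in E(N_i-a_i)}\!\!\varphi(e)\lambda(e)+s_i\,,
\end{equation}
where $s_i$ is the cost of the crossings of $N_i$ with itself.

\begin{lemma}\label{lm:orderly}
If $w$ is admissible, then every optimal drawing of $G$ is orderly.
\end{lemma}

\begin{cproof}
Let $D$ be optimal, and suppose it is not standard on $H_0$. Consider the cost of its restriction to $H_0$ with the weights $\varphi$. A crossing inside one network adds at least $4\theta^2$ to the bound in (\ref{eq:one}). If there is no such crossing, then some selection has two crossings between different strands, and this adds at least $\theta$. Either way, the cost is at least $1+\theta^2$. With the weights $w$, it is at least
$$(1-\eta)^2(1+\theta^2)\ge\Bigl(1-\frac{\theta^2}{2}\Bigr)(1+\theta^2)\ge1+\frac{\theta^2}{4}\,,$$
contradicting (\ref{eq:heavy}).

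Suppose next that one of the two conditions on some $N_i$ fails. If $N_i$ crosses itself, then $s_i\ge\theta^2\eps_i^2$. If an edge of $N_i-a_i$ crosses $H_{i-1}$, then the third term of (\ref{eq:lower}) is at least $\theta\eps_i\cdot2\theta\cdot\theta\eps_{i-1}$. In both cases,
$$\crn(G,w)\ge c_i+(1-\theta)\,\eps_i\,d_i+\theta^3\eps_i^2\,.$$
Keep the drawing of $H_{i-1}$, and draw $N_i$ along $\gamma_i$ with the cut consisting of the edges incident with $a_i$. This cut has weight $(1-\theta)\eps_i$, so
$$\crn(H_i,w)\le c_i+(1-\theta)\,\eps_i\,d_i\le\crn(G,w)-\theta^3\eps_i^2\,.$$
This contradicts (\ref{eq:light}) with $X=\emptyset$.
\end{cproof}

\subsection{Adjusting the heavy weights}

With the weights $\varphi$, every heavy edge is active in some optimal drawing of $H_0$. The light edges may favour some of these drawings over others. The next lemma shows that a small change in the heavy weights restores the ties we need.

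\begin{lemma}\label{lm:ties}
There is an admissible $w$ such that every heavy edge is active in some optimal drawing of $G$.
\end{lemma}

\begin{cproof}
Let $\mu=\theta/m$. Among the admissible $w$, which form a compact set, choose one that maximizes the continuous function
$$\Psi(w)=\crn(G,w)+\mu\sum_{h\in E(H_0)}\bigl(\varphi(h)-w(h)\bigr)\,.$$
Taking the heavy weights equal to $\varphi$ and using (\ref{eq:one}), we see that the maximum is at least 1. The second term of $\Psi$ is at most $\mu m\eta=\theta\eta$.

Let $h$ be a heavy edge. If $w(h)=(1-\eta)\varphi(h)$, then (\ref{eq:heavy}) gives
$$\Psi(w)\le1-2\theta\eta+\frac{\theta^3}{5}+\theta\eta=1-\frac{\theta^3}{4}+\frac{\theta^3}{5}<1\,,$$
which is impossible. Therefore, we may decrease $w(h)$ by any sufficiently small $t>0$ and remain admissible.

Suppose $h$ is active in no optimal drawing. Then, in every optimal drawing, the edges crossing $h$ have total weight at most $m\eps_1$, so the decrease lowers the cost of that drawing by at most $tm\eps_1$. The costs of the other good drawings are given by finitely many quadratic forms, and for small $t$ they stay above the original minimum. Thus $\crn(G,w)$ falls by at most $tm\eps_1$, while the second term of $\Psi$ rises by $t\mu$. Since $m\eps_1<\mu$, this contradicts the choice of $w$.
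\end{cproof}

We can now complete the argument.

\bigskip
\begin{cproof}[Proof of Theorem \ref{th:main}]
Let $w$ be as in Lemma \ref{lm:ties}. By Lemma \ref{lm:essential}, it is enough to show that every edge of $G$ is essential for $w$. A heavy edge is crossed in some optimal drawing, so it is essential.

Let $e$ be an edge of $N_i$, where $1\le i\le r$. By Theorem \ref{th:sequence}, some heavy edge $h$ separates $a_i$ and $b_i$ in $H_{i-1}$. Let $D$ be an optimal drawing of $G$ in which $h$ is active. By Lemma \ref{lm:orderly}, $D$ is orderly, so $a_i$ and $b_i$ are not cofacial in its restriction to $H_{i-1}$. Hence, for this drawing, $d_i\ge\theta\eps_{i-1}\ge\theta\eps_i$. From (\ref{eq:lower}),
$$\crn(G,w)\ge c_i+(1-\theta)\,\eps_i\,d_i\,.$$

Let $C$ be a cut of $N_i$ containing $e$. By (\ref{eq:cut}), the other edges of $C$ have total weight at most $\eps_i(1-\varphi(e))\le(1-2\theta)\eps_i$. Keep the drawing of $H_{i-1}$, draw $N_i$ along $\gamma_i$ with cut $C$, and delete $e$. We obtain
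$$\crn(H_i-e,w)\le c_i+(1-2\theta)\,\eps_i\,d_i\le\crn(G,w)-\theta^2\eps_i^2\,.$$
Finally, (\ref{eq:light}) with $X=\{e\}$ shows that
$$\crn(G-e,w)\le\crn(G,w)-\theta^2\eps_i^2+\frac{\theta^3\eps_i^2}{5}<\crn(G,w)\,.$$
Thus $e$ is essential.
\end{cproof}

\section{Comments}

The condition on bridges in Theorem \ref{th:main} cannot simply be dropped, and Conjecture \ref{co:bhs} fails for $c=3$. The example, of the kind considered by \v Sir\'a\v n \cite{siran}, is the graph $G$ obtained from $K_{3,3}$ by adding an edge $e$ within one class. Whatever the weights, every drawing of $K_{3,3}$ has a crossing between two disjoint edges. Name the vertices so that $u_1v_1$ and $u_2v_2$ are disjoint edges whose weights have the least product. Draw the hexagon $u_1v_2u_3v_1u_2v_3$, with $u_1v_1$ and $u_2v_2$ inside and $u_3v_3$ outside. This drawing is optimal, and any two vertices in the same class are cofacial in it. Hence $\crn(G,w)=\crn(G-e,w)$ for every $w$, and no multiplication of the 3-connected graph $G$ is crossing-critical.

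The least $c$ for which Conjecture \ref{co:bhs} holds is therefore 4 or 5. We have not determined which. In a 4-connected graph, a bridge with all its attachments in one class must be a single edge. Theorem \ref{th:main} thus covers every 4-connected graph that contains either a subdivision of $K_5$ or a subdivision of $K_{3,3}$ whose two classes are independent sets. The complement of the 7-cycle is 4-connected and nonplanar but contains neither, so the case $c=4$ needs a further argument.

The multiplicities given by our proof are very large, since $\eps_i$ decreases doubly exponentially with $i$. It would be interesting to know whether multiplicities bounded by a polynomial in the number of edges always suffice.

\end{document}
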